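\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem*{Thm}{Theorem}
\newtheorem*{Prop}{Proposition}
\newtheorem*{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}

\newcommand{\subl}[1]{\subsection{}\label{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\gzero}{\underline{\lie g}}
\newcommand{\hzero}{\underline{\lie h}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\maj}{maj}
\numberwithin{equation}{section}

\begin{document}

\title[A path basis for modules of level zero]
{A short proof of the path character formula for certain
$\widehat{\lie{sl}_{\ell+1}}$ modules of level zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
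\maketitle

\section{Introduction}

All Lie algebras and modules below are defined over~$\C$.

\subl{I1}
The purpose of this note is to give an elementary proof of a theorem of
Greenstein \cite[Theorem~1.5]{G}, which expresses the characters of a family
of integrable modules of level zero as sums over Littelmann paths. The proof
also produces a basis of each module, indexed by these paths.

Let $\lie g$ be a symmetrizable Kac-Moody algebra with weight lattice~$P$.
Denote by $\mathbb P$ the set of piecewise-linear paths $b:[0,1]\to\R P$ with
$b(0)=0$ and $b(1)\in P$, taken up to reparametrization. For $b\in\mathbb P$,
let $\mathcal Ab$ be the set of paths which can be reached from~$b$ by
Littelmann's root operators, and put
$$
\ch\mathcal Ab=\sum_{b'\in\mathcal Ab}e^{b'(1)}.
$$
When $b$ is the straight line to a dominant weight~$\lambda$, this sum is the
character of the simple module of highest weight~$\lambda$ (\cite{Li94,Li95}).
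We are concerned with a weight to which that result does not apply.

\subl{I2}
Fix integers $\ell,m\ge1$ and a primitive $m$th root of unity~$\zeta$. For a
vector space~$W$, let $L(W)$ be the space of Laurent polynomials in~$z$ with
coefficients in~$W$. From now on $\gzero=\lie{sl}_{\ell+1}$, its subalgebra of
diagonal matrices is~$\hzero$, and
$$
\lie g=L(\gzero)\oplus\C K\oplus\C D,\qquad
\lie h=\hzero\oplus\C K\oplus\C D
$$
are the corresponding affine algebra and its Cartan subalgebra. Let $\delta$
be the null root. Let $V=\C^{\ell+1}$ be the natural $\gzero$~module and $v_0$
its highest weight vector. The weight~$\omega$ of~$v_0$ is regarded as an
element of~$\lie h^*$ vanishing on $K$ and~$D$.

For $x\in\gzero$, write $x^{(j)}$ for the action of~$x$ on the $j$th factor
of~$V^{\otimes m}$. The space $M=L(V^{\otimes m})$ is a $\lie g$~module, the
action being
\begin{equation}\label{action}
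x\otimes z^k\longmapsto\sum_{j=1}^m(\zeta^jz)^k\,x^{(j)},\qquad
K\longmapsto0,\qquad D\longmapsto z\frac d{dz}.
\end{equation}
For $n\in\Z$, let $L(\ell,m;n)$ be the submodule generated by
$z^nv_0^{\otimes m}$. These are among the simple integrable modules of Chari
and Pressley~\cite{CP86}, although we shall not need their simplicity.

\begin{Thm}[Greenstein]
Let $n\in\Z$ and $p_{\ell,m,n}(\tau)=\tau(m\omega+n\delta)$, $\tau\in[0,1]$.
Then
$$
\ch\mathcal Ap_{\ell,m,n}=\ch L(\ell,m;n).
$$
\end{Thm}

\subl{I3}
In~\cite{G} the two sides are computed separately. The path crystal is
identified with a component of an affinised tensor power of crystals, and that
component is described by a congruence on the major index of a word. The words
are then counted by means of MacMahon's theorem, the values of $q$-multinomial
coefficients at roots of unity and M\"obius inversion. Finally, the outcome is
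compared with a character formula established in~\cite{Gr}. The enumeration
can nowadays be quoted as a case of cyclic sieving~\cite{RSW} or of the theorem
of Kra\'skiewicz and Weyman~\cite{KW} (see also~\cite{AS}), but one still has
to identify both the crystal and the module.

A second approach goes through quantum loop modules and a variant of crystal
bases (\cite{CG,GL}). Greenstein and Lamprou~\cite{GL} obtain in this way a
path model for multiples of any level zero fundamental weight, in all
untwisted types. Their result, which we do not recover, rests on the work of
Kashiwara~\cite{Ka} and of Naito and Sagaki~\cite{NS1}.

\subl{I4}
Our proof computes neither character. We check that the paths in
$\mathcal Ap_{\ell,m,n}$ correspond to the elements of
\begin{equation}\label{B}
B=\{(a_1,\dots,a_m)\in\Z^m\,:\,0\le a_j-a_{j+1}\le\ell
\ \text{ for }1\le j<m\}.
\end{equation}
To each integer sequence we attach a symmetrized tensor in~$M$. Since the
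intermediate coefficients of $X^m-1$ vanish, the tensors attached to~$B$ span
all the others. This gives $\ch L(\ell,m;n)\le\ch\mathcal Ap_{\ell,m,n}$. When
these inequalities are added over $m$ consecutive values of~$n$, the left-hand
side is at least $\ch M$ and the right-hand side equals $\ch M$. Hence each of
them is an equality. Nothing is used beyond the definitions and the fact that
the root operators $e_i$, $f_i$ are mutually inverse.

\subl{I5}
Several of the ingredients are borrowed. Labelling a basis of $L(V)$ by the
integers is customary in the theory of Fock spaces (cf.~\cite{KMS}).
Proposition~\ref{C2} restates in this labelling the description of the crystal
found in \cite[3.7, 4.3--4.4]{G}; for the components of level zero path
crystals in general see~\cite{NS2}. Symmetric powers of loop spaces are used
in \cite{CP01,FL} to realise Weyl modules. The proof of Proposition~\ref{M2}
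adapts the straightening algorithm of Allen~\cite{Al} and of Adin, Brenti and
Roichman \cite[\S3]{ABR} for the descent basis of Garsia and
Stanton~\cite{Ga,GS}. The idea of evaluating at $(\zeta,\dots,\zeta^m)$, an
eigenvector of the long cycle, underlies \cite{Sp} and~\cite{KW}. Our
contribution is to carry out the straightening inside~$M$, where it ends
precisely at the sequences selected by the root operators.

\section{Preliminaries}

In this section we label the weights of $L(V)$ and recall the root operators.
Set $N=\ell+1$. Unless another modulus is indicated, congruences are taken
modulo~$N$, and so are the indices of simple roots and of root operators.

\subl{P1}
Let $\alpha_0,\dots,\alpha_\ell$ be the simple roots of~$\lie g$, so that
$\delta=\alpha_0+\dots+\alpha_\ell$, and let $v_0,\dots,v_\ell$ be the standard
basis of~$V$. Given $a\in\Z$, write $a=i-kN$ with $0\le i\le\ell$, $k\in\Z$,
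and set
$$
v_a(z)=z^kv_i\in L(V),\qquad
\omega_a=\omega-\alpha_1-\dots-\alpha_i+k\delta.
$$
The $v_a(z)$ form a basis of $L(V)$, and $v_{a+N}(z)=z^{-1}v_a(z)$. Their
weights $\omega_a$ are pairwise distinct and satisfy
\begin{equation}\label{weights}
\omega_{a-1}=\omega_a+\alpha_a,\qquad
\alpha_i^\vee(\omega_a)=
\begin{cases}
1,&a\equiv i-1,\\
-1,&a\equiv i,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
For $\ba=(a_1,\dots,a_m)\in\Z^m$, put $\wt\ba=\omega_{a_1}+\dots+\omega_{a_m}$.
The vectors $z^kv_{i_1}\otimes\dots\otimes v_{i_m}$, where $k\in\Z$ and
$0\le i_j\le\ell$, form a basis of weight vectors of~$M$, which we call
standard. In particular, every weight space $M_\nu$ is finite dimensional.

\subl{P2}
We use the root operators of~\cite{Li94}, with the conventions of
\cite[4.1]{G}, and regard them as partially defined maps. Given
$b\in\mathbb P$ and an index~$i$, set $h(\tau)=-\alpha_i^\vee(b(\tau))$. Let
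$\varepsilon$ be the greatest integer value taken by~$h$, and let $\tau_1$ and
$\tau_2$ be the first and the last time at which it is taken.

The path $e_ib$ is defined when $\tau_1>0$. To obtain it, let $\tau'$ be the
last time before~$\tau_1$ with $h(\tau')=\varepsilon-1$, apply the simple
reflection $s_i$ to the velocity of~$b$ on $[\tau',\tau_1]$, and keep the
velocity elsewhere. The path $f_ib$ is defined when $\tau_2<1$. It is obtained
by doing the same on $[\tau_2,\tau'']$, where $\tau''$ is the first time
after~$\tau_2$ with $h(\tau'')=\varepsilon-1$. One has $e_ib=b'$ if and only if
$f_ib'=b$.

\section{The crystal $B$ and its combinatorics}

\subl{C1}
Fix $n\in\Z$. For $\ba\in\Z^m$, let $p_n(\ba)\in\mathbb P$ be the path which is
linear on each interval $[(j-1)/m,j/m]$ and advances there by
$\omega_{a_j}+\frac nm\delta$. It ends at $\wt\ba+n\delta$, and
$p_n(0,\dots,0)=p_{\ell,m,n}$.

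The vectors $\omega_a+\frac nm\delta$ are distinct, and their restrictions
to~$\hzero$ have the same non-zero length. Hence none of them is a positive
multiple of another, and $\ba$ can be read off from $p_n(\ba)$ whatever the
parametrization. In \ref{C1}--\ref{C2} we identify $\ba$ with~$p_n(\ba)$.

\begin{Lemma}
Given $\ba\in\Z^m$ and an index~$i$, set
$$
h_j=\#\{t\le j\,:\,a_t\equiv i\}-\#\{t\le j\,:\,a_t\equiv i-1\},
\qquad 0\le j\le m.
$$
Let $r$ be the first and $s$ the last index at which $h_j$ is maximal.
\begin{enumerate}
\item[(i)] $e_i\ba$ is defined if and only if $r>0$. In that case
$a_r\equiv i$, and $e_i$ replaces $a_r$ by $a_r-1$.
\item[(ii)] $f_i\ba$ is defined if and only if $s<m$. In that case
$a_{s+1}\equiv i-1$, and $f_i$ replaces $a_{s+1}$ by $a_{s+1}+1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By~\eqref{weights}, the function $h$ of~\ref{P2} interpolates linearly between
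the integers $h(j/m)=h_j$, and $|h_j-h_{j-1}|\le1$. Thus $\tau_1=r/m$ and
$\tau_2=s/m$. If $r>0$, then $h_{r-1}=h_r-1$, so $a_r\equiv i$ and $e_i$
reflects exactly the $r$th segment. If $s<m$, then $h_{s+1}=h_s-1$, so
$a_{s+1}\equiv i-1$ and $f_i$ reflects exactly the $(s+1)$th segment. Finally,
$s_i$ fixes~$\delta$ and, by~\eqref{weights}, interchanges $\omega_a$ and
$\omega_{a-1}$ whenever $a\equiv i$.
\end{proof}

\subl{C2}
We can now list the paths which occur in Theorem~\ref{I2}. Recall the set $B$
defined in~\eqref{B}.

\begin{Prop}
The map $p_n$ is a bijection from $B$ onto $\mathcal Ap_{\ell,m,n}$.
\end{Prop}

\begin{proof}
We show first that the root operators preserve~$B$. Take $\ba\in B$ and keep
the notation of Lemma~\ref{C1}. Lowering $a_r\equiv i$ can lead out of~$B$ only
if $a_{r+1}=a_r$ or $a_{r-1}=a_r+\ell$. These give, respectively,
$h_{r+1}=h_r+1$ and $h_{r-2}=h_r$, contrary to the choice of~$r$. Raising
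$a_{s+1}\equiv i-1$ can lead out of~$B$ only if $a_s=a_{s+1}$ or
$a_{s+2}=a_{s+1}-\ell$. These give, respectively, $h_{s-1}=h_s+1$ and
$h_{s+2}=h_s$, contrary to the choice of~$s$.

It remains to connect an arbitrary $\ba\in B$ with $(0,\dots,0)$. Put $c=a_1$
and let $k$ be maximal such that $a_1=\dots=a_k$. The operator $e_c$ lowers
only entries congruent to~$c$, so its powers lower each entry at most once.
Apply it for as long as it is defined, and call the result $\ba'\in B$. Then
$a'_1\not\equiv c$, since otherwise $h_1>h_0$ for~$\ba'$ and $e_c\ba'$ would
be defined. As $\ba'$ is weakly decreasing, it follows that
$$
a'_1=\dots=a'_k=c-1.
$$
If $k<m$, then $0<c-a_{k+1}\le\ell$, whence $a_{k+1}\not\equiv c$ and
$a'_{k+1}=a_{k+1}$. So after $c-a_{k+1}$ such moves the first $k+1$ entries are
equal, and by continuing we reach a constant sequence. If $k=m$, the move joins
$(c,\dots,c)$ to $(c-1,\dots,c-1)$, so every constant sequence is connected
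with $(0,\dots,0)$.
\end{proof}

\subl{C3}
Set $B^n_\nu=\{\ba\in B\,:\,\wt\ba+n\delta=\nu\}$. By Proposition~\ref{C2},
the coefficient of $e^\nu$ in $\ch\mathcal Ap_{\ell,m,n}$ is $\#B^n_\nu$. We
shall only need the sum of these numbers over~$n$.

\begin{Lemma}
If $R$ is a set of $m$ consecutive integers, then
$\sum_{n\in R}\#B^n_\nu=\dim M_\nu$ for all $\nu\in P$.
\end{Lemma}

\begin{proof}
Send $(\ba,n)\in B\times R$ to
$z^nv_{a_1}(z)\otimes\dots\otimes v_{a_m}(z)$, which is a standard basis vector
of weight $\wt\ba+n\delta$. The differences $a_j-a_{j+1}$ range over a complete
system of residues modulo~$N$. Hence the residues of the entries of $\ba\in B$
may be prescribed arbitrarily, and they determine $\ba$ up to adding an integer
multiple of $(N,\dots,N)$. Adding $(N,\dots,N)$ multiplies our vector
by~$z^{-m}$. Since $R$ is a complete system of residues modulo~$m$, every
standard basis vector is obtained exactly once.
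\end{proof}

\section{Littelmann's path crystal and $L(\ell,m;n)$}

\subl{M1}
For $w_1,\dots,w_m\in L(V)$, define
$$
[w_1,\dots,w_m]=\sum_{\sigma\in S_m}
w_{\sigma(1)}(\zeta z)\otimes w_{\sigma(2)}(\zeta^2z)\otimes\dots\otimes
w_{\sigma(m)}(\zeta^mz)\in M.
$$
This expression is symmetric and $\C$-multilinear. By~\eqref{action}, an
element $y\in L(\gzero)$ acts on the $j$th factor as $y(\zeta^jz)$, so that
\begin{equation}\label{leibniz}
y\,[w_1,\dots,w_m]=\sum_{j=1}^m[w_1,\dots,yw_j,\dots,w_m].
\end{equation}
Put $u(\ba)=[v_{a_1}(z),\dots,v_{a_m}(z)]$, and let $M^n$ be the linear span of
the vectors $z^nu(\ba)$, $\ba\in\Z^m$. The vector $z^nu(\ba)$ lies in
$M_{\wt\ba+n\delta}$, and the action of $L(\gzero)$ commutes with
multiplication by~$z$. Together with~\eqref{leibniz}, this shows that $M^n$ is
a $\lie g$~submodule of~$M$. Since $u(0,\dots,0)=m!\,v_0^{\otimes m}$, we
obtain
\begin{equation}\label{inclusion}
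L(\ell,m;n)\subset M^n.
\end{equation}

\subl{M2}
The next step shows that the inequalities defining~$B$ also arise from the
module.

\begin{Prop}
The space $M^n$ is spanned by the vectors $z^nu(\ba)$ with $\ba\in B$.
\end{Prop}

\begin{proof}
Let $\one_J\in\Z^m$ be the indicator vector of a subset
$J\subset\{1,\dots,m\}$. We claim that
\begin{equation}\label{relation}
\sum_{\#J=r}u(\bc+N\one_J)=0,\qquad \bc\in\Z^m,\quad 0<r<m.
\end{equation}
Indeed, passing from $\bc$ to $\bc+N\one_J$ multiplies the summand of $u(\bc)$
indexed by~$\sigma$ by $\prod_{j\in\sigma^{-1}(J)}(\zeta^jz)^{-1}$. The sum of
these factors over~$J$ is $z^{-r}$ times the $r$th elementary symmetric
function of $\zeta^{-1},\dots,\zeta^{-m}$. It vanishes because
$\prod_{j=1}^m(X-\zeta^{-j})=X^m-1$.

We now prove, by induction on $\|\ba\|^2=\sum_ja_j^2$, that every $u(\ba)$ is a
linear combination of the vectors $u(\ba')$, $\ba'\in B$. By symmetry we may
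assume that $\ba$ is weakly decreasing. If $\ba\notin B$, then
$a_r-a_{r+1}\ge N$ for some $0<r<m$. Thus $\ba=\bc+N\one_{\{1,\dots,r\}}$,
where $\bc$ is still weakly decreasing. For $J=\{j_1<\dots<j_r\}$ we have
$$
\|\ba\|^2-\|\bc+N\one_J\|^2=2N\sum_{t=1}^r(c_t-c_{j_t})\ge0.
$$
Equality holds only if $c_{j_t}=c_t$ for all~$t$, and then $\bc+N\one_J$ is a
rearrangement of~$\ba$. Therefore \eqref{relation} expresses a positive integer
multiple of $u(\ba)$ through vectors $u(\ba')$ with $\|\ba'\|^2<\|\ba\|^2$, to
which the induction hypothesis applies.
\end{proof}

\subl{M3}
The following fact is well known (cf.~\cite{CP86}). We include its proof for
completeness.

\begin{Lemma}
If $R$ is a set of $m$ consecutive integers, then
$M=\sum_{n\in R}L(\ell,m;n)$.
\end{Lemma}

\begin{proof}
Denote the sum by~$M'$. The element $\alpha_1^\vee\otimes z^{\pm m}$ sends
$z^kv_0^{\otimes m}$ to $m\,z^{k\pm m}v_0^{\otimes m}$. Hence $M'$ is the
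$L(\gzero)$~module generated by all the weight vectors $z^kv_0^{\otimes m}$,
$k\in\Z$, and so it is stable under multiplication by~$z^{\pm1}$.
By~\eqref{action},
$$
x^{(j)}w=\frac1m\sum_{k=0}^{m-1}(\zeta^jz)^{-k}\,\bigl((x\otimes z^k)w\bigr),
\qquad x\in\gzero,\ w\in M.
$$
Thus $M'$ is stable under every~$x^{(j)}$. Since $\gzero v_0=V$, it contains
the standard basis of~$M$.
\end{proof}

\subl{M4}
In view of Proposition~\ref{C2}, Theorem~\ref{I2} is a consequence of the
following statement.

\begin{Thm}
For every $n\in\Z$, the vectors $z^nu(\ba)$, $\ba\in B$, form a basis of
$L(\ell,m;n)$. The weight of $z^nu(\ba)$ is the endpoint of the path
$p_n(\ba)$.
\end{Thm}

\begin{proof}
The weight and the endpoint both equal $\wt\ba+n\delta$. Fix $\nu\in P$.
By~\eqref{inclusion} and Proposition~\ref{M2},
\begin{equation}\label{bounds}
\dim L(\ell,m;n)_\nu\le\dim M^n_\nu\le\#B^n_\nu,\qquad n\in\Z.
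\end{equation}
Let $R$ be any set of $m$ consecutive integers. Lemmata \ref{M3} and~\ref{C3}
give
$$
\dim M_\nu\le\sum_{n\in R}\dim L(\ell,m;n)_\nu
\le\sum_{n\in R}\#B^n_\nu=\dim M_\nu<\infty.
$$
So both inequalities in~\eqref{bounds} are equalities for every $n\in R$, hence
for every $n\in\Z$. The first equality shows that $L(\ell,m;n)_\nu=M^n_\nu$.
The second shows that the vectors $z^nu(\ba)$, $\ba\in B^n_\nu$, which span
this space, are linearly independent.
\end{proof}

\begin{Rem}
The description of weight multiplicities by the major index, obtained
in~\cite{G}, can be read off from this basis. For a word
$\mathbf i=(i_1,\dots,i_m)$ in the letters $0,\dots,\ell$, let
$\maj(\mathbf i)$ be the sum of all~$j$ such that $i_j<i_{j+1}$. This is the
major index for the reversed order of the alphabet. The sequence $a_j=i_j-k_jN$
belongs to~$B$ exactly when $k_{j+1}-k_j$ equals $1$ for these~$j$ and $0$ for
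the others. In that case $\sum_jk_j=mk_m-\maj(\mathbf i)$, and $k_m$ is
arbitrary. Consequently, if $\nu(D)=0$ and $k\in\Z$, then
$$
\dim L(\ell,m;n)_{\nu+k\delta}
=\#\{\mathbf i\,:\,\wt\mathbf i=\nu,\ \maj(\mathbf i)\equiv n-k\pmod m\}.
$$
\end{Rem}

\begin{thebibliography}{99}

\bibitem{ABR}
R.~M. Adin, F.~Brenti and Y.~Roichman, \emph{Descent representations and
multivariate statistics}, Trans. Amer. Math. Soc. \textbf{357} (2005),
3051--3082.

\bibitem{AS}
C.~Ahlbach and J.~P. Swanson, \emph{Cyclic sieving, necklaces, and branching
rules related to Thrall's problem}, Electron. J. Combin. \textbf{25} (2018),
no.~4, Paper 4.42.

\bibitem{Al}
E.~E. Allen, \emph{The descent monomials and a basis for the diagonally
symmetric polynomials}, J. Algebraic Combin. \textbf{3} (1994), 5--16.

\bibitem{CG}
V.~Chari and J.~Greenstein, \emph{Quantum loop modules}, Represent. Theory
\textbf{7} (2003), 56--80.

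\bibitem{CP86}
V.~Chari and A.~Pressley, \emph{New unitary representations of loop groups},
Math. Ann. \textbf{275} (1986), 87--104.

\bibitem{CP01}
V.~Chari and A.~Pressley, \emph{Weyl modules for classical and quantum affine
algebras}, Represent. Theory \textbf{5} (2001), 191--223.

\bibitem{FL}
B.~Feigin and S.~Loktev, \emph{Multi-dimensional Weyl modules and symmetric
functions}, Comm. Math. Phys. \textbf{251} (2004), 427--445.

\bibitem{Ga}
A.~M. Garsia, \emph{Combinatorial methods in the theory of Cohen-Macaulay
rings}, Adv. Math. \textbf{38} (1980), 229--266.

\bibitem{GS}
A.~M. Garsia and D.~Stanton, \emph{Group actions on Stanley-Reisner rings and
invariants of permutation groups}, Adv. Math. \textbf{51} (1984), 107--201.

\bibitem{Gr}
J.~Greenstein, \emph{Characters of simple bounded modules over an untwisted
affine Lie algebra}, Algebr. Represent. Theory \textbf{6} (2003).

\bibitem{G}
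J.~Greenstein, \emph{Littelmann's path crystal and combinatorics of certain
integrable $\widehat{\lie{sl}_{\ell+1}}$ modules of level zero},
arXiv:math/0206263.

\bibitem{GL}
J.~Greenstein and P.~Lamprou, \emph{Path model for quantum loop modules of
fundamental type}, Int. Math. Res. Not. (2004), arXiv:math/0307049.

\bibitem{Ka}
M.~Kashiwara, \emph{On level-zero representations of quantized affine
algebras}, Duke Math. J. \textbf{112} (2002), 117--175.

\bibitem{KMS}
M.~Kashiwara, T.~Miwa and E.~Stern, \emph{Decomposition of $q$-deformed Fock
spaces}, Selecta Math. (N.S.) \textbf{1} (1995), 787--805.

\bibitem{KW}
W.~Kra\'skiewicz and J.~Weyman, \emph{Algebra of coinvariants and the action of
a Coxeter element}, Bayreuth. Math. Schr. \textbf{63} (2001), 265--284.

\bibitem{Li94}
P.~Littelmann, \emph{A Littlewood-Richardson rule for symmetrizable Kac-Moody
algebras}, Invent. Math. \textbf{116} (1994), 329--346.

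\bibitem{Li95}
P.~Littelmann, \emph{Paths and root operators in representation theory}, Ann.
of Math. (2) \textbf{142} (1995), 499--525.

\bibitem{NS1}
S.~Naito and D.~Sagaki, \emph{Path model for a level-zero extremal weight
module over a quantum affine algebra}, Int. Math. Res. Not. (2003),
arXiv:math/0210450.

\bibitem{NS2}
S.~Naito and D.~Sagaki, \emph{Crystal structure of the set of
Lakshmibai-Seshadri paths of a level-zero shape for an affine Lie algebra},
arXiv:math/0510017.

\bibitem{RSW}
V.~Reiner, D.~Stanton and D.~White, \emph{The cyclic sieving phenomenon},
J. Combin. Theory Ser.~A \textbf{108} (2004), 17--50.

\bibitem{Sp}
T.~A. Springer, \emph{Regular elements of finite reflection groups}, Invent.
Math. \textbf{25} (1974), 159--198.

\end{thebibliography}

\end{document}
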